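\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\def\bbC{\mathbb C}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cS{\mathcal S}

\begin{document}

\title[Reducibility of unitary groups]
{Traces of commutators and reducibility of unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jafarian, Popov, Radjabalipour and Radjavi proved that a group of unitary matrices in which $AB-BA$ always has rank at most two is abelian outside a reducing subspace of dimension at most three. We give a short proof of this theorem by averaging the traces of the commutators of a single matrix, chosen to have trace of least modulus. The only tools are Schur's lemma and Haar measure. The same argument shows that an irreducible unitary group of degree $n\ge2$ in which these ranks are at most $r$ has $n\le 2r-1$.
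\end{abstract}

\maketitle

\section{Introduction}

For unitary $n\times n$ matrices $A$ and $B$, the rank of $AB-BA$ counts the eigenvalues of $ABA^{-1}B^{-1}$ that differ from~$1$. A bound on this rank therefore keeps the trace of $ABA^{-1}B^{-1}$ close to~$n$. In an irreducible group, on the other hand, these traces are small on average. This note compares the two facts.

Rank conditions on $AB-BA$ have been studied as criteria for reducibility. Radjavi and Rosenthal \cite{RR97} triangularized the semigroups of Schatten class operators in which this rank never exceeds one. Drnov\v sek \cite{Drn09} showed that a non-commutative semigroup of Banach space operators with that property has a non-trivial closed invariant subspace. For rank two, the basic result is the following theorem of Jafarian, Popov, Radjabalipour and Radjavi, from which they derived a reducibility criterion for semigroups containing a non-zero compact operator.

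\begin{theorem}[{\cite[Theorem 2.7]{JPRR}}]\label{main}
Suppose that $\cG$ is a group of unitary $n\times n$ matrices and that $\rk(AB-BA)\le2$ whenever $A,B\in\cG$. Then $\bbC^n$ has an orthogonal decomposition $\cM\oplus\cM^\perp$, with $1\le\dim\cM\le3$, relative to which $\cG\subseteq\cG_1\oplus\cG_2$ for a group $\cG_1$ and an abelian group $\cG_2$.
\end{theorem}

The number $3$ cannot be lowered.

\begin{example}
The rotation group $SO(3)$ is irreducible on $\bbC^3$. Each of its members has the eigenvalue~$1$, and this applies in particular to $ABA^{-1}B^{-1}$. So $\rk(AB-BA)\le2$ throughout the group. A finite example is given in \cite[Proposition 2.9]{JPRR}.
\end{example}

The only earlier proof of Theorem~\ref{main} that we know is the original one. It finds a finite non-abelian subgroup in a suitable compact Lie group by a theorem of Bernik, Guralnick and Mastnak \cite{BGM04}. It then applies the structure theory of minimal non-abelian groups \cite[Lemma 4.2.9]{RR00}, determines which of the resulting monomial groups satisfy the rank condition, and treats those of degrees two and three by separate block matrix arguments. In Section~\ref{rank-two}, all of these steps are replaced by Lemma~\ref{key}, whose proof takes one average. Section~\ref{higher} applies the same idea to an arbitrary bound on the rank.

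Several ingredients come from earlier work. Lemma~\ref{spectrum} is an observation from \cite{JPRR}. Lemma~\ref{split} is a form of \cite[Proposition 2.4]{JPRR}, for which we give a shorter proof. The averaging formula \eqref{mean} is classical in character theory (see \cite[Chapter~3]{Isa} for finite groups). The result closest to Lemma~\ref{key} is Burnside's theorem that an irreducible character of degree greater than one has a zero; see Serre \cite{Ser04} for compact Lie groups. Together with \eqref{mean}, that theorem would also give Lemma~\ref{key}. Our point is that no zero is needed, since a trace of least modulus does just as well. Taking commutators with an extremal element is familiar from the classical proof of Jordan's theorem (see \cite{BG12}). None of the results quoted above is used in the proofs.

We write $[A,B]=ABA^{-1}B^{-1}$ and reserve the word \emph{commutator} for matrices of this form. A group of matrices is \emph{irreducible} if its only invariant subspaces are $\{0\}$ and the whole space. Eigenvalues are counted with multiplicity. We take three standard facts for granted.
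\begin{enumerate}
\item If a subspace is invariant under a unitary group, so is its orthogonal complement. Hence $\bbC^n$ is an orthogonal sum of non-zero invariant subspaces on each of which the group is irreducible.
\item (Schur's lemma.) A complex matrix commuting with every member of an irreducible group is scalar. In particular, an irreducible group of degree at least two is non-abelian.
\item (Haar measure.) A compact group carries a left-invariant Borel probability measure $\mu$ that is positive on non-empty open sets. Thus, if a continuous real function is at least $c$ everywhere and exceeds $c$ somewhere, its integral exceeds~$c$.
\end{enumerate}

\section{Reducibility of unitary groups}\label{rank-two}

We first translate the rank condition into a statement about traces.

\begin{lemma}\label{spectrum}
If $A$ and $B$ are unitary $n\times n$ matrices with $\rk(AB-BA)\le2$, then this rank is $0$ or $2$, and $\tr[A,B]$ is a real number not less than $n-4$.
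\end{lemma}

\begin{proof}
The matrix $[A,B]$ is unitary and $[A,B]-I=(AB-BA)A^{-1}B^{-1}$. Hence exactly $\rk(AB-BA)$ of its eigenvalues differ from~$1$. Since $\det[A,B]=1$, either there are no such eigenvalues or there are two, $\omega$ and $\bar\omega$. The trace is accordingly $n$ or $n-2+2\re\omega$.
\end{proof}

The next lemma confines the non-commutativity to a single summand.

\begin{lemma}\label{split}
Let $\cG$ satisfy the hypothesis of Theorem~\ref{main}, and let $\cM$ be a $\cG$-invariant subspace. If $\cG|_\cM$ is non-abelian, then $\cG|_{\cM^\perp}$ is abelian.
\end{lemma}

\begin{proof}
Write each $A\in\cG$ as $A_1\oplus A_2$ on $\cM\oplus\cM^\perp$. Rank is additive over direct sums, so Lemma~\ref{spectrum}, applied to $A_1$ and $B_1$, gives
\begin{equation}\label{either}
A_1B_1\ne B_1A_1\quad\Longrightarrow\quad A_2B_2=B_2A_2.
\end{equation}
Note also that a group is generated by the complement of any proper subgroup $\cH$: if $X\notin\cH$, then each $Y\in\cH$ equals $X^{-1}(XY)$, and $XY\notin\cH$.

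Fix $A\in\cG$ with $A_1$ not central in $\cG|_\cM$. The matrices $B\in\cG$ with $A_1B_1\ne B_1A_1$ form the complement of a proper subgroup, so they generate~$\cG$. By \eqref{either}, $A_2$ is therefore central in $\cG|_{\cM^\perp}$. The matrices $A$ just considered also form the complement of a proper subgroup, because $\cG|_\cM$ is non-abelian. Thus $\cG|_{\cM^\perp}$ is generated by central elements.
\end{proof}

The main step does not involve ranks.

\begin{lemma}\label{key}
Every compact irreducible group $\cG$ of unitary $n\times n$ matrices, $n\ge2$, contains a commutator whose trace is not in $[0,\infty)$.
\end{lemma}

\begin{proof}
Choose $A\in\cG$ for which $t=|\tr A|$ is least. Since $\cG$ contains a non-scalar unitary matrix, $t<n$. By the invariance of $\mu$, the matrix $\int_\cG BA^{-1}B^{-1}\,d\mu(B)$ commutes with $\cG$, so it is scalar. Its trace is $\tr A^{-1}=\overline{\tr A}$, so it equals $(\overline{\tr A}/n)I$. Multiplying by $A$ and taking traces, we obtain
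\begin{equation}\label{mean}
\int_\cG\tr[A,B]\,d\mu(B)=\frac{|\tr A|^2}{n}=\frac{t^2}{n}.
\end{equation}

Suppose that $\tr[A,B]\in[0,\infty)$ for all $B\in\cG$. As $[A,B]$ belongs to $\cG$, the choice of $A$ gives $\tr[A,B]\ge t$. At $B=I$ this trace is $n>t$. Hence the integral in \eqref{mean} exceeds $t$, which is impossible because $t^2/n\le t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The rank condition passes to limits, so we may replace $\cG$ by its closure and assume that it is compact. Split $\bbC^n$ into an orthogonal sum of invariant subspaces on which $\cG$ is irreducible, and let $\cM$ be a summand of largest dimension~$m$. Put $\cG_1=\cG|_\cM$ and $\cG_2=\cG|_{\cM^\perp}$, so that $\cG\subseteq\cG_1\oplus\cG_2$.

If $m=1$, then $\cG$ is diagonal and we are done. If $m\ge2$, then $\cG_1$ is non-abelian, so $\cG_2$ is abelian by Lemma~\ref{split}. The group $\cG_1$ is compact and irreducible, and it inherits the rank condition. By Lemma~\ref{spectrum}, its commutators have real traces not less than $m-4$. By Lemma~\ref{key}, one of these traces is negative. Therefore $m\le3$.
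\end{proof}

\section{On commutators of higher rank}\label{higher}

When ranks above two are allowed, the trace of a commutator need not be real. It still lies in a disc, and this is enough to bound the degree of an irreducible group.

\begin{theorem}
Let $\cG$ be an irreducible group of unitary $n\times n$ matrices, $n\ge2$, and let $r$ be a positive integer. If $\rk(AB-BA)\le r$ whenever $A,B\in\cG$, then $n\le2r-1$.
\end{theorem}

\begin{proof}
As before, we may assume that $\cG$ is compact. Suppose that $n\ge2r$. The trace $z$ of any commutator is the sum of $n-r$ and $r$ numbers of modulus one. Hence
$$
\Big|z-\frac n2\Big|\le\Big(\frac n2-r\Big)+r=\frac n2,
\qquad\text{that is,}\qquad
\re z\ge\frac{|z|^2}{n}.
$$
Take $A$ and $t<n$ as in the proof of Lemma~\ref{key}. Then $\re\tr[A,B]\ge t^2/n$ for every $B\in\cG$, with strict inequality at $B=I$. Integrating over $B$ contradicts~\eqref{mean}.
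\end{proof}

For $r=2$ the bound is attained by $SO(3)$. We do not claim that it is best possible for larger~$r$.

\end{document}
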